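\documentclass[12pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}

\title{When Discrete Laplace-Beltrami Operator Determines Discrete Riemannian Metric in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a triangulated surface, the cotangent Laplace matrix determines the edge lengths up to a scaling. Gu, Guo, Luo and Zeng conjectured the same for Euclidean polyhedral manifolds of any dimension. This work disproves the conjecture on every closed triangulable manifold of dimension $n\ge3$, and finds the triangulations for which it does hold, up to finitely many in each dimension.

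There is an absolute constant $C$ such that, for each $N>Cn^2$, the Laplace matrix determines the metric on exactly two closed triangulated $n$-manifolds with $N$ vertices. Both are spheres. Among flag triangulations of any size, it does so only on the boundary of the cross-polytope.

First, we show that the metric is determined if and only if the total volume is log-concave in the squared edge lengths. Then we prove log-concavity for two classes of triangulations. Finally, we obtain combinatorial obstructions from degenerate metrics, and show that every other large triangulation contains one. An explicit counterexample with ten vertices is included.
\end{abstract}

\section{Introduction}

The cotangent Laplace matrix is the standard discretization of the Laplace-Beltrami operator on triangle meshes and tetrahedral meshes. It is computed from the edge lengths, and it is natural to ask whether any information is lost. Gu, Guo, Luo and Zeng \cite{GGLZ} proved that on a surface only the scale is lost. They conjectured that their theorem extends to Euclidean polyhedral manifolds of all dimensions.

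\smallskip
\textbf{Related Works }
The surface theorem \cite{GGLZ,ZGLG} is also a case of Luo's rigidity theorems for edge curvatures \cite{Luo}, which include spherical and hyperbolic versions. De Goes et al.\ \cite{deGoes} gave a closed form for the energy of \cite{GGLZ}, and Boscaini et al.\ \cite{Boscaini} reconstructed surfaces from their operators. The cotangent formula in dimension $n$ can be found in Xu and Zikatanov \cite{XZ}. Rivin \cite{Rivin} showed that the squared edge lengths of a single simplex form a convex cone, on which its volume is log-concave. We know of no earlier work that decides the conjecture in any dimension $n\ge3$.

Several of our tools come from elsewhere. Lemma \ref{lem:ball} is a version of a theorem of Ball \cite{Ball}. Lemma \ref{lem:test} is standard in the theory of Lorentzian polynomials \cite{BH}. Lemma \ref{lem:exchange} adapts the principle that fractionally log-concave polynomials have Newton polytopes with short edges \cite{AASV}. The summation over $4$-cycles in Section \ref{sec:rigid} is in the spirit of the discrete Bochner method \cite{BCDP}.

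\smallskip
\textbf{Our Results }
We show that the conjecture fails in every dimension $n\ge3$ and for every topology. We give a necessary and sufficient condition for the theorem of \cite{GGLZ} to hold on a given triangulation. We then list the triangulations that satisfy it, among those with more than $Cn^2$ vertices and among all flag triangulations. The remaining small triangulations are not completely listed.

\smallskip
\textbf{Paper Outline }
Section \ref{sec:overview} states the theorems. Section \ref{sec:simplex} treats one simplex, and Section \ref{sec:manifold} proves the theorems for polyhedral manifolds. Section \ref{sec:example} gives a counterexample that can be checked by hand, and Section \ref{sec:future} lists open problems.

\section{Preliminaries and Proof Overview}
\label{sec:overview}

\subsection{Smooth Case}
The Dirichlet energy of a Riemannian $n$-manifold has the coefficient matrix $\sqrt{\det g}\,g^{-1}$, whose determinant is $(\det g)^{n/2-1}$. So for $n\ge3$ the Dirichlet energy determines $g$. The failure described below is therefore a discrete phenomenon.

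\subsection{Discrete Case}
Throughout, $K$ is a simplicial complex triangulating a closed connected $n$-manifold, $n\ge3$, with edge set $E$. Simplices are identified with their vertex sets, $\lk$ denotes the link, and $*$ the join. Simplices of dimensions $n$, $n-1$ and $n-2$ are called \emph{cells}, \emph{facets} and \emph{hinges}. The \emph{degree} of a hinge is the number of cells containing it. The complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex.

We use the following standard facts. The complex $K$ and its links of positive dimension are closed pseudomanifolds: each simplex of codimension one lies in exactly two top simplices, and the dual graph is connected. Hence none of them properly contains a closed pseudomanifold of the same dimension. Links of dimensions $1$, $2$ and $3$ are cycles, $2$-spheres and closed $3$-manifolds respectively.

\begin{definition}[Admissible Metric Space]
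A metric is a vector $u\in\R^E$ of squared edge lengths that makes each cell a nondegenerate Euclidean simplex. The set of metrics is denoted by $\Omega$. We write $V_\tau(u)$ for the volume of a simplex $\tau$ in its own dimension, and $V(u)$ for the total volume of the cells.
\end{definition}

\begin{definition}[Discrete Laplace Matrix]
Let $\lambda_i$ be the barycentric coordinates, and let $\theta^\sigma_{ij}$ be the dihedral angle of the cell $\sigma$ at the hinge $\sigma\setminus\{i,j\}$. The weight of the edge $ij$ is
\[
w_{ij}=-\sum_{\sigma\ni i,j}V_\sigma\langle\nabla\lambda_i,\nabla\lambda_j\rangle
=\frac1{n(n-1)}\sum_{\sigma\ni i,j}V_{\sigma\setminus\{i,j\}}\cot\theta^\sigma_{ij}.
\]
The matrix $L(u)$ has off-diagonal entries $-w_{ij}$, with $w_{ij}=0$ for non-edges, and zero row sums.
\end{definition}

This is the matrix of the Dirichlet energy on piecewise linear functions. For $n=2$ it is the matrix of \cite{GGLZ}.

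\begin{definition}[Rigid Triangulation]
$K$ is \emph{rigid} if any $u,u'\in\Omega$ with $L(u)=L(u')$ are proportional.
\end{definition}

Since $L(cu)=c^{n/2-1}L(u)$, such metrics are then equal. The conjecture of \cite{GGLZ} asserts that every $K$ is rigid.

\begin{definition}[Axial Triangulation]
$K$ is \emph{axial} if there is a set $\Delta$ of $n$ vertices, the \emph{axis}, such that every cell contains at least $n-1$ of them.
\end{definition}

By Lemma \ref{lem:axial}, the axial triangulations are the spheres $Z*\partial\Delta$ and $\partial(P*\Delta)$, where $Z$ is a cycle and $P$ is a path. There are two for each number $N\ge n+3$ of vertices. The \textbf{Main Theorem} is the following classification.

\begin{theorem}\label{thm:main}
Every axial triangulation is rigid. Conversely, there is an absolute constant $C$ such that, for all $n\ge3$, every rigid $K$ with more than $Cn^2$ vertices is axial.
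\end{theorem}

The next two theorems need no assumption on the size of $K$.

\begin{theorem}\label{thm:criterion}
$K$ is rigid if and only if $\log V$ is concave on $\Omega$.
\end{theorem}

\begin{theorem}\label{thm:small}
(a) If every hinge has degree at most $4$, then $K$ is rigid.

(b) If two vertices are at distance at least $3$ in the edge graph, then $K$ is not rigid.

(c) A flag triangulation is rigid if and only if it is the boundary of the cross-polytope.
\end{theorem}

\begin{corollary}
The barycentric subdivision of any $K$ carries two non-proportional metrics with the same Laplace matrix, and hence with the same heat kernel $e^{-tL}$.
\end{corollary}

\begin{proof}
The subdivision is flag and has a hinge of degree $6$, so Theorem \ref{thm:small}(c) applies.
\end{proof}

\subsection{Proof Overview for Main Theorem \ref{thm:main}}
The edge weights are twice the gradient of $V$. On a surface $V$ is concave, which explains the theorem of \cite{GGLZ}. For $n\ge3$, the Hessian of the volume of each cell has one positive eigenvalue. Rigidity turns out to mean that the sum of these Hessians never has a second one.

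For axial triangulations we exhibit a hyperplane on which the sum is nonpositive. For the converse we first take $n=3$. Planarity of the vertex links and Ramsey's theorem show that a rigid triangulation cannot have many disjoint triangles, and a large rigid triangulation with few disjoint triangles is shown to be axial. Higher dimensions follow by considering three-dimensional links.

\section{Euclidean Simplex}
\label{sec:simplex}

For $h\in\R^E$ and a simplex $\tau$, let $h_\tau=-\sum_{i<j}h_{ij}\,d\lambda_i\,d\lambda_j$. This is the quadratic form on the tangent space of $\tau$ that takes the value $h_{ij}$ on the edge vector $ij$. It restricts to $h_{\tau'}$ on each face $\tau'$. A vector $u$ is a metric exactly when $u_\sigma$ is positive definite for all cells $\sigma$. So $\Omega$ is an open convex cone, and volumes extend continuously to its closure.

Once $u\in\Omega$ is fixed, we regard $h_\tau$ as a symmetric matrix in an orthonormal basis for $u_\tau$, with Frobenius norm $|h_\tau|$. For a symmetric matrix $X$, put
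\[
q(X)=(\tr X)^2-2|X|^2 .
\]

\begin{lemma}\label{lem:derivative}
The derivatives of the volume are
\begin{equation}\label{eqn:derivative}
DV(h)=\frac12\sum_\sigma V_\sigma\tr h_\sigma=\frac12\,w\cdot h,\qquad
D^2V(h,h)=\frac14\sum_\sigma V_\sigma\,q(h_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $V_\sigma(u+th)=V_\sigma(u)\sqrt{\det(I+th_\sigma)}$, and use $\tr h_\sigma=-\sum_{i<j}h_{ij}\langle\nabla\lambda_i,\nabla\lambda_j\rangle$.
\end{proof}

We also need two elementary identities. Let $F\ne F'$ be facets of $\sigma$, with outer unit normals $\nu_F,\nu_{F'}$ at angle $\theta_{FF'}$. Then
\begin{equation}\label{eqn:facet}
\tr h_\sigma=\tr h_F+h_\sigma(\nu_F,\nu_F),\qquad
nV_\sigma V_{F\cap F'}=(n-1)V_FV_{F'}\sin\theta_{FF'} .
\end{equation}

For a subspace $H\subset\R^n$ of codimension two, let $\Pi_H$ be the orthogonal projection onto $H^\perp$, and let $t_H(X)$ be the trace of the form $X$ restricted to $H$.

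\begin{lemma}\label{lem:lorentz}
Let $H\ne W$ and $H_1,\dots,H_k$ be subspaces of codimension two.

(i) $q(X)\le 4\,t_H(X)\,t_W(X)/t_W(\Pi_H)$.

(ii) If $\sum c_it_{H_i}(X)=0$ with all $c_i>0$, then $q(X)\le0$.
\end{lemma}

\begin{proof}
The form $q$ is positive on $I$ and negative definite on traceless matrices, so it is Lorentzian. Its bilinear form satisfies $q(X,\Pi_H)=2t_H(X)$. Thus $\Pi_H$ and $\Pi_W$ are null vectors with $q(\Pi_H,\Pi_W)=2t_W(\Pi_H)>0$. The right side of (i) is the value of $q$ on the $q$-orthogonal projection of $X$ to their span, and $q$ is negative definite on the complement. In (ii), $X$ is $q$-orthogonal to the nonzero vector $\sum c_i\Pi_{H_i}$, on which $q\ge0$.
\end{proof}

\begin{lemma}\label{lem:schur}
With $\theta_{FF}=0$, the matrix $\big((1-\sin\theta_{FF'})^2\big)_{F,F'\subset\sigma}$ is positive semidefinite.
\end{lemma}

\begin{proof}
The matrix $(\cos\theta_{FF'})$ is a Gram matrix. The power series of $(1-\sqrt{1-x^2})^2$ has nonnegative coefficients and converges on $[-1,1]$. Apply the Schur product theorem.
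\end{proof}

Let $\delta_v\in\R^E$ be $1$ on the edges at the vertex $v$ and $0$ elsewhere. Adding a multiple of $\delta_v$ moves $v$ in a new orthogonal direction.

\begin{lemma}\label{lem:far}
Let $u\in\overline\Omega$, and let $G$ be a proper subset of a cell $\sigma$. As all $a_v\to\infty$,
\begin{equation}\label{eqn:far}
n!\,V_\sigma\Big(u+\sum_{v\in G}a_v\delta_v\Big)\prod_{v\in G}a_v^{-1/2}\longrightarrow(n-|G|)!\,V_{\sigma\setminus G}(u).
\end{equation}
Moreover, for all $a_v>0$,
\begin{equation}\label{eqn:ortho}
\Big(n!\,V_\sigma\Big(\sum_v a_v\delta_v\Big)\Big)^2=\sum_{\text{facets }F\subset\sigma}\ \prod_{v\in F}a_v .
\end{equation}
\end{lemma}

\begin{proof}
The form of $\delta_v$ is $d\lambda_v^2$. In the Gram matrix of $\sigma$ based at a vertex outside $G$, the numbers $a_v$ are added to distinct diagonal entries. The coefficient of their product in the determinant is the Gram determinant of $\sigma\setminus G$. This proves (\ref{eqn:far}). Eqn.~(\ref{eqn:ortho}) is the Cauchy-Binet formula for $\sum a_v\,d\lambda_v^2$.
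\end{proof}

\section{Euclidean Polyhedral Manifold}
\label{sec:manifold}

\subsection{Rigidity and Log-Concavity}

\begin{lemma}\label{lem:test}
At a point $u\in\Omega$ the following are equivalent: (i) $D^2\log V\le0$; (ii) $D^2V\le0$ on $\ker DV$; (iii) $D^2V\le0$ on some hyperplane.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). By homogeneity $D^2V(u,\cdot)=(n/2-1)DV$. So $u$ is a positive vector for $D^2V$, orthogonal to $\ker DV$. If (ii) fails, there is a positive definite plane, and (iii) fails. Finally, for $h\in\ker DV$ the value of $D^2\log V$ on $cu+h$ is $D^2V(h,h)/V-nc^2/2$. So (ii) implies (i).
\end{proof}

\begin{lemma}\label{lem:flat}
$D^2\log V$ is negative definite at some metric.
\end{lemma}

\begin{proof}
Place the vertices in general position in $\R^{n-1}$. Let $u_0$ be the resulting squared edge lengths, and let $u=u_0+\epsilon^2\sum_v\delta_v$. As $\epsilon\to0$, the volumes of facets and hinges and the ratios $V_\sigma/\epsilon$ have positive limits. By (\ref{eqn:facet}), all $\sin\theta_{FF'}$ are $O(\epsilon)$.

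Normalize $h$ by $\max_\sigma|h_\sigma|=1$. By (\ref{eqn:facet}), the traces of $h$ on two facets of a cell differ by $O(\epsilon)$, uniformly in $h$. By connectedness there is a number $c$ with $\tr h_F=c+O(\epsilon)$ for all $F$. Hence $|\tr h_\sigma-c|\le|h_\sigma|+O(\epsilon)$. Take means and variances with respect to the probabilities $V_\sigma/V$, which stay bounded away from zero. By (\ref{eqn:derivative}),
\[
4D^2\log V(h,h)=\operatorname{Var}(\tr h_\sigma)-2\,\mathbb{E}|h_\sigma|^2\le-\mathbb{E}|h_\sigma|^2+O(\epsilon),
\]
which is negative for small $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:strict}
$\log V$ is not affine on any segment in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\log V(u+th)$ is affine near $t=0$. Since $V(u+th)$ is an algebraic function of $t$, it is constant. Write $\det(I+th_\sigma)=r_\sigma(t)^2d_\sigma(t)$, with $d_\sigma$ squarefree and $r_\sigma(0)=d_\sigma(0)=1$. Square roots of distinct such polynomials $d$ are linearly independent over $\R(t)$. In $\sum V_\sigma r_\sigma\sqrt{d_\sigma}$, the coefficient of each occurring $\sqrt d$ is positive at $t=0$. So every $d_\sigma$ is $1$, and every nonzero eigenvalue of $h_\sigma$ has even multiplicity.

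Fix $c>0$ and two cells with a common facet $F$. If $h_F$ has $k$ eigenvalues above $c$, then by interlacing each cell has $k$ or $k+1$. Both numbers are even, so they agree. The same holds for eigenvalues below $-c$. Hence all $h_\sigma$ have the same spectrum. Since $V$ is constant, $\det(I+th_\sigma)\equiv1$, and $h=0$.
\end{proof}

\begin{lemma}[cf.\ Ball \cite{Ball}]\label{lem:ball}
Let $f$ be smooth on a connected open set, with injective gradient. If its Hessian is negative definite at one point, then it is negative semidefinite everywhere.
\end{lemma}

\begin{proof}
The only critical point of $f_u(x)=f(x)-\nabla f(u)\cdot x$ is $u$. Let $S$ be the set of $u$ at which $f_u$ has a local maximum, necessarily strict. It is nonempty, and it suffices to show that it is open and closed.

If $u\in S$ and $u'$ is close to $u$, then the maximum of $f_{u'}$ on a fixed small ball around $u$ is attained in the interior, hence at $u'$. So $S$ is open.

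Let $u_k\in S$ converge to a point $u$ of the domain. Take a closed ball $B$ in the domain, with center $u$ and radius $2r$. For some $c>0$ and all large $k$, we have $|\nabla f_{u_k}|\ge c$ on $r\le|x-u|\le2r$. Choose a concentric ball $B'$, of radius less than $r$, on which each of these functions varies by less than $cr$. Follow the upward gradient flow of $f_{u_k}$ from $x\in B'$. If it reaches $\partial B$, it gains at least $cr$. So either it exceeds the value $f_{u_k}(u_k)$ before reaching $\partial B$, or it stays inside $B$ and converges to $u_k$. These alternatives are exclusive. Both are open conditions on $x$, the second because $u_k$ is a strict local maximum. For large $k$ the second holds at $u_k\in B'$, hence on all of $B'$. Thus $f_{u_k}\le f_{u_k}(u_k)$ on $B'$, and in the limit $u\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The maps $w=2\nabla V$ and $\nabla\log V$ are positive multiples of each other at each point. They do not vanish, and they are homogeneous of nonzero degrees $n/2-1$ and $-1$. So one is injective if and only if the other is. If $\log V$ is concave, it is strictly concave by Lemma \ref{lem:strict}, and its gradient is injective. The converse follows from Lemmas \ref{lem:flat} and \ref{lem:ball}.
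\end{proof}

When rigidity fails, the cell volumes supply the missing information.

\begin{lemma}
On any $K$, two metrics $u,u'$ with the same Laplace matrix and the same cell volumes are equal.
\end{lemma}

\begin{proof}
Take traces and determinants with respect to $u$. By (\ref{eqn:derivative}), $\sum V_\sigma\tr u'_\sigma=w\cdot u'=nV(u')=n\sum V_\sigma$. Since $\det u'_\sigma=1$, we have $\tr u'_\sigma\ge n$, with equality only for $u'_\sigma=I$.
\end{proof}

\subsection{Rigid Triangulations}
\label{sec:rigid}

\begin{lemma}\label{lem:axial}
An axial triangulation is $Z*\partial\Delta$ for a cycle $Z$, or $\partial(P*\Delta)$ for a path $P$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph induced on the vertices outside $\Delta$. The link of an edge of $\Gamma$ has all its vertices in $\Delta$, so it is $\partial\Delta$. Fix $H\subset\Delta$ with $n-1$ vertices. For each vertex $v$ of $\Gamma$, the set $H\cup\{v\}$ is a facet and lies in two cells. So either $v$ has two neighbors in $\Gamma$, or it has one and $\Delta\cup\{v\}$ is a cell. A component of $\Gamma$ therefore gives a subcomplex of one of the stated forms, which must be all of $K$.
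\end{proof}

\begin{theorem}\label{thm:axial}
Every axial triangulation is rigid.
\end{theorem}

\begin{proof}
Fix $u\in\Omega$. For $i\in\Delta$ put $H_i=\Delta\setminus\{i\}$ and $J_i=V_{H_i}\tr h_{H_i}$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:test}, it suffices to show that $\sum V_\sigma q(h_\sigma)\le0$ on the hyperplane $\sum J_i=0$. A cell containing $\Delta$ contributes at most $0$, by Lemma \ref{lem:lorentz}(ii). The other cells form groups $\sigma_i=f\cup H_i$, $i\in\Delta$, one group for each edge $f$ outside $\Delta$. We show that each group contributes at most $0$. Write $Q_i=V_{\sigma_i}q(h_{\sigma_i})$.

Let $i\ne j$ and $G=H_i\cap H_j$. The cells $\sigma_i$ and $\sigma_j$ share the facet $f\cup G$. Let $Y$ be the $2$-plane orthogonal to $G$ in this facet. On $Y$ define the positive definite form $s_i(\zeta)=|\Pi_{H_i}\zeta|^2$, computed in $\sigma_i$. Take the vectors from a vertex of $G$ to the ends of $f$, and let $y_1,y_2$ be their projections to $Y$. Then
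\[
V_{\sigma_i}=\frac{V_{H_i}\,|\Pi_{H_i}y_1\wedge\Pi_{H_i}y_2|}{n(n-1)}=\kappa V_{H_i}\sqrt{\det s_i},\qquad \kappa=\frac{|y_1\wedge y_2|}{n(n-1)},
\]
and likewise for $j$ with the same $\kappa$. The forms $s_i/\sqrt{\det s_i}$ and $s_j/\sqrt{\det s_j}$ have the same determinant, so their difference is not definite. Hence they agree at some unit vector $\zeta\in Y$.

Let $W$ be spanned by $\zeta$ and the tangent space of $G$. It is tangent to the common facet, so $t_W(h)$ is the same in both cells. Also $t_W(\Pi_{H_i})=s_i(\zeta)$. Lemma \ref{lem:lorentz}(i) now gives
\begin{equation}\label{eqn:pair}
Q_i\le J_i\mu_{ij},\qquad Q_j\le J_j\mu_{ij},\qquad\text{where }\mu_{ij}=4\kappa\,t_W(h)\sqrt{\det s_i}\,/s_i(\zeta).
\end{equation}
In particular $Q_i\le0$ if $J_i=0$. If $J_i>0>J_j$, then (\ref{eqn:pair}) gives $|J_j|Q_i+J_iQ_j\le0$. Sum this over all such pairs. The positive $J_i$ and the negative $J_j$ have the same total absolute value, so we obtain $\sum_{J_i\ne0}Q_i\le0$.
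\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}(a)]
Let $h\in\ker DV$ and $\phi_\sigma=\tr h_\sigma$, so that $\sum V_\sigma\phi_\sigma=0$. By Lemma \ref{lem:test} we must show $\sum V_\sigma\phi_\sigma^2\le2\sum V_\sigma|h_\sigma|^2$. Let $\sigma^F$ be the cell adjacent to $\sigma$ across $F$. Since the dual graph is connected, there is a function $\psi$ on the cells such that
\[
\sum_{F\subset\sigma}t_{\sigma F}=\phi_\sigma,\qquad\text{where } t_{\sigma F}=\frac{V_F}{V_\sigma}(\psi_\sigma-\psi_{\sigma^F}).
\]
Put $T_\sigma=\sum_Ft_{\sigma F}\,\nu_F\nu_F^T$. Multiply the first identity in (\ref{eqn:facet}) by $V_\sigma t_{\sigma F}$, and sum over $\sigma$ and $F$. The terms $\tr h_F$ cancel in pairs, leaving
\begin{equation}\label{eqn:dual}
\sum V_\sigma\phi_\sigma^2=\sum V_\sigma\langle T_\sigma,h_\sigma\rangle .
\end{equation}
Since $2-\cos^2\theta=(1-\sin\theta)^2+2\sin\theta$, Lemma \ref{lem:schur} and (\ref{eqn:facet}) give
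\[
\begin{split}
V_\sigma(2\phi_\sigma^2-|T_\sigma|^2)&=V_\sigma\sum_{F,F'}t_{\sigma F}t_{\sigma F'}(2-\cos^2\theta_{FF'})\\
&\ge\frac{2n}{n-1}\sum_{F\ne F'}V_{F\cap F'}(\psi_\sigma-\psi_{\sigma^F})(\psi_\sigma-\psi_{\sigma^{F'}}).
\end{split}
\]
Sum over $\sigma$ and collect the terms by hinges. If $\psi_1,\dots,\psi_d$ are the values around a hinge, it contributes a positive multiple of $\sum_k(\psi_k-\psi_{k-1})(\psi_k-\psi_{k+1})$. This equals $\frac12\sum_k(\psi_k-\psi_{k+1})^2$ for $d=3$, and $(\psi_1-\psi_2+\psi_3-\psi_4)^2$ for $d=4$. Therefore $\sum V_\sigma|T_\sigma|^2\le2\sum V_\sigma\phi_\sigma^2$. The Cauchy-Schwarz inequality in (\ref{eqn:dual}) finishes the proof.
\end{proof}

\subsection{Obstructions to Rigidity}

A metric on a link need not extend to $K$, so we use a smaller cone. Let $\mathcal E$ be the set of vectors $u_{ij}=|x_i-x_j|^2$, where the vertices are placed at arbitrary points $x_i$ of some Euclidean space. It is a convex cone in $\overline\Omega$ with nonempty interior, and it contains every $\delta_v$.

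\begin{definition}[Concave Triangulation]
$K$ is \emph{concave} if $V((1-t)u+tu')\ge V(u)^{1-t}V(u')^t$ for all $u,u'\in\mathcal E$ and $0<t<1$.
\end{definition}

Rigid triangulations are concave by Theorem \ref{thm:criterion}. We will use repeatedly that this inequality is preserved under affine substitutions, positive constant factors and pointwise limits.

\begin{lemma}\label{lem:link}
The three-dimensional links of a concave triangulation are concave.
\end{lemma}

\begin{proof}
A placement of the vertices of $\lk G$ extends to $K$. By (\ref{eqn:far}), as $R\to\infty$ the function $R^{-|G|}V(u+R^2\sum_{v\in G}\delta_v)$ tends to a positive constant times the volume of $\lk G$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $K$ be concave.

(i) If $n=3$, the six vertices of two disjoint triangles span a third triangle.

(ii) For each facet $A$ and vertex $v\notin A$, there is $G\subset A$ with $|G|=n-2$ and $v\in\lk G$.
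\end{lemma}

\begin{proof}
Give the vertices real weights $\omega_v$, and suppose that exactly two facets $A,B$ have maximal total weight. We claim that $k=|A\setminus B|\le2$. Suppose $k\ge3$. Let $a_v=s$ on $A\setminus B$, $a_v=t$ on $B\setminus A$, and $a_v=1$ elsewhere. By (\ref{eqn:ortho}),
\[
n!\,R^{-\omega(A)}V\Big(\sum_vR^{2\omega_v}a_v\delta_v\Big)\longrightarrow2s^{k/2}+2t^{k/2}\qquad(R\to\infty).
\]
The limit has a strict interior minimum on the segment $s+t=2$, so it is not log-concave. This proves the claim.

For (i), give weight $1$ to the six vertices and $0$ to the others. For (ii), choose a facet $B\ni v$ with $k=|A\setminus B|$ minimal. Give weight $T$ to the vertices of $A\cap B$, weight $-T$ to those outside $A\cup B$, and weight $0$ to those of $A\setminus B$. Give weight $k-1$ to $v$, and $-1$ to the other vertices of $B\setminus A$. For large $T$, a facet of maximal weight lies between $A\cap B$ and $A\cup B$. If it contains $v$, it is $B$ by the minimality of $k$. Otherwise it is $A$. Since $\omega(A)=\omega(B)$, the claim gives $k\le2$.
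\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}(b)]
Let $K$ be rigid, and let $v,v'$ be non-adjacent vertices. By Lemma \ref{lem:exchange}(ii), $v$ has a neighbor in any facet containing $v'$. So their distance is $2$.
\end{proof}

Two disjoint simplices are called \emph{separated} if no edge joins them.

\begin{lemma}\label{lem:twoedges}
In a concave $3$-manifold, separated edges have the same link.
\end{lemma}

\begin{proof}
Let $\ell(u)$ and $\ell'(u)$ be the lengths of the two links. Add $R^2\alpha\delta_v$ for both ends of the first edge, and $R^2\beta\delta_v$ for both ends of the second. By (\ref{eqn:far}), the function $\Phi=\alpha\ell(u)+\beta\ell'(u)$ is log-concave in $(\alpha,\beta,u)$. At an interior point, $\Phi$ is constant along the line with direction $(\ell',-\ell,0)$. So this vector lies in the kernel of the semidefinite form $D^2\log\Phi$. The mixed derivatives give $\ell'\,d\ell=\ell\,d\ell'$. Hence $\ell$ and $\ell'$ involve the same edges.
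\end{proof}

\begin{lemma}\label{lem:square}
In a concave $3$-manifold, let a vertex $v$ be separated from an edge $f$. If $\lk f$ is an induced subcomplex of $\lk v$, then $f$ has degree $3$.
\end{lemma}

\begin{proof}
Suppose that $\lk f$ is a cycle $z_1\dots z_d$ with $d\ge4$. For $a,c>0$ place
\[
z_1=(\sqrt a,0,0),\quad z_2=(0,\sqrt c,0),\quad z_3=(0,0,\sqrt c),\quad z_4=\dots=z_d=(-\sqrt a,0,0),
\]
and place all other vertices at the origin. The squared lengths are linear in $(a,c)$. The cycle has length $\ell$ and $\lk v$ has area $2S$, where
\[
\ell=2\sqrt a+2\sqrt{a+c}+\sqrt{2c},\qquad S=\sqrt{ac}+c/2 .
\]
Add $R^4\alpha\delta_v+R^2\beta\sum_{x\in f}\delta_x$ and let $R\to\infty$. By (\ref{eqn:far}), $6V/R^2$ tends to $\Phi=4\sqrt\alpha\,S+\beta\ell$. So $\Phi$ is log-concave for $a,c,\alpha>0$ and $\beta\ge0$.

Consider a line through $(a,c,\alpha,\beta)=(1,\epsilon^2,1,0)$, and denote derivatives along it by dots. Take $\dot c=\epsilon$, and choose $\dot a$ so that $\dot\ell=0$. Then $\dot a=-1/(2\sqrt2)+O(\epsilon)$. Take $\dot\alpha=2\dot S/S$, and choose $\dot\beta$ so that $\dot\Phi=0$. By continuity $D^2\log\Phi\le0$ also at $\beta=0$, so
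\[
0\ge\ddot\Phi=4\big(\ddot S+\dot S^2/S\big)=\frac2S\,\frac{d^2}{dt^2}S^2 .
\]
But $S^2=ac+a^{1/2}c^{3/2}+c^2/4$ has second derivative
\[
2\dot a\dot c+\tfrac34c^{-1/2}\dot c^2+O(\epsilon^2)=\Big(\frac34-\frac1{\sqrt2}\Big)\epsilon+O(\epsilon^2),
\]
which is positive for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}(c)]
The boundary of the cross-polytope is rigid by part (a). Let $K$ be flag and rigid. Its links are flag induced subcomplexes, so all hinges have degree at least $4$. Suppose that one has degree $d\ge5$. By Lemma \ref{lem:link}, we obtain a concave flag $3$-manifold with an edge whose link is an induced cycle $c_1\dots c_d$. There $v=c_1$ is separated from $f=c_3c_4$. For each vertex $z\in\lk f$, Lemma \ref{lem:exchange}(ii) applied to $f\cup\{z\}$ shows that $v$ is adjacent to $z$. By the flag property, $\lk f$ is an induced subcomplex of $\lk v$. This contradicts Lemma \ref{lem:square}.

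So all hinges have degree $4$. Fix a vertex $v$. Each top simplex $F$ of $\lk v$ lies in a second cell $F\cup\{v_F\}$. For adjacent $F,F'$, the $4$-cycle $\lk(F\cap F')$ shows $v_F=v_{F'}$. Hence $K$ is the suspension of $\lk v$. Repeating this inside the link shows that $K$ is the boundary of the cross-polytope.
\end{proof}

\begin{lemma}\label{lem:path}
Suppose that a concave $K$ contains $P*\partial\Delta$, where $P=p_0\dots p_4$ is a path and $|\Delta|=n$. Then $K$ is axial.
\end{lemma}

\begin{proof}
For $s=1,2,3$, the link of $p_s$ is the suspension of $\partial\Delta$ with apexes $p_{s\pm1}$. So a cell with at least three vertices outside $\Delta$ contains none of $p_1,p_2,p_3$. Such a cell has a facet $A$ with at most $n-3$ vertices in $\Delta$. Then $p_2$ has at most $n-3$ neighbors in $A$, contradicting Lemma \ref{lem:exchange}(ii).
\end{proof}

\subsection{Three-Dimensional Manifolds}

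In this subsection $n=3$, so the graph of each vertex link is planar.

\begin{lemma}\label{lem:grid}
There is $r$ such that no concave $3$-manifold contains the join of two paths with $r$ edges each.
\end{lemma}

\begin{proof}
Let $r=2m+1$, and let the paths be $p_0\dots p_r$ and $p'_0\dots p'_r$. For $0<s,t<r$, the link of the edge $p_sp'_t$ is a $4$-cycle of the join. So all tetrahedra on this edge belong to the join. Let $I_1=\{1,\dots,m\}$ and $I_2=\{m+1,\dots,2m\}$.

Fix $0<\gamma<1$. For $(a_1,a_2,d_1,d_2)$ near $(1,1,1,1)$, take eight vectors $e_i,e_i',o_i,o_i'$, $i=1,2$, with
\[
|e_i|^2=|e'_i|^2=a_i,\quad\langle e_i,e_i'\rangle=\gamma,\quad|o_i|=|o'_i|=1,\quad\langle o_i,o_i'\rangle=1-d_i/2,
\]
and all other inner products zero. They are linearly independent. For $s\in I_i$, place $p_s$ at $o_i+(-1)^se_i$ and $p'_s$ at $o_i'+(-1)^se_i'$. Let $X$ be the set of these $4m$ vertices, and place all others at the origin. The squared lengths are affine in $(a_1,a_2,d_1,d_2)$. Only nine points are used, and they are affinely independent. So the volume of each tetrahedron is identically zero or is one of finitely many smooth functions, which do not depend on $m$. There are three kinds of tetrahedra.

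1) For each $i$, the join has $(m-1)^2$ tetrahedra with all indices in $I_i$. Each has volume $\frac23\sqrt{(a_i^2-\gamma^2)d_i}$.

2) At most $8m$ further tetrahedra contain an edge $p_sp'_t$ with $s,t$ in the same $I_i$.

3) The volumes of the remaining tetrahedra depend only on $a_1,a_2$, and not on $\gamma,d_1,d_2$. They vanish unless three vertices lie in $X$. By planarity, each vertex of $X$ lies in fewer than $3|X|$ triangles inside $X$. So there are at most $|X|^2$ such triangles, and at most $32m^2$ of these volumes are nonzero.

Let $h_i$ be the direction $\dot a_i=1$, $\dot d_i=1/(1-\gamma)$ at the point $(1,1,1,1)$. The second derivative of $\frac23\sqrt{(a_i+\gamma)(a_i-\gamma)d_i}$ along $h_i$ is
\[
\kappa(\gamma)=\frac{\sqrt{1-\gamma^2}}6\Big(\frac4{1-\gamma^2}-\frac1{(1+\gamma)^2}\Big),
\]
which tends to infinity as $\gamma\to1$. For $h=c_1h_1+c_2h_2$ we obtain
\[
D^2V(h,h)\ge\big((m-1)^2\kappa(\gamma)-C_1(\gamma)m-C_2m^2\big)(c_1^2+c_2^2),
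\]
where $C_2$ is absolute. Choose $\gamma$ with $\kappa(\gamma)>C_2$, and then $m$ large. Now $D^2V$ is positive definite on a plane. This plane contains a nonzero vector of $\ker DV$, which contradicts log-concavity.
\end{proof}

We use Ramsey's theorem and its product form \cite{GRS}: given $m$ and $k$, for large $M$ every $k$-coloring of $\binom{[M]}2\times\binom{[M]}2$ is constant on some $\binom I2\times\binom J2$ with $|I|=|J|=m$.

\begin{lemma}\label{lem:ramsey}
There is $M$ such that no concave $3$-manifold has $M$ pairwise disjoint triangles.
\end{lemma}

\begin{proof}
From sufficiently many disjoint triangles we construct the join excluded by Lemma \ref{lem:grid}.

\emph{Step 1: arrays.} By Lemma \ref{lem:exchange}(i), for any two of the triangles, an edge of one and a vertex of the other form a triangle. Order the triangles and their vertices. By Ramsey's theorem, the same positions work for all pairs in a large subfamily. Splitting it into its first and second halves, we obtain many disjoint edges $a_ib_i$ and many distinct vertices $x_j$, such that every $a_ib_ix_j$ is a triangle.

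For each $(i,j)$, let $y^0_{ij}=x_j,y^1_{ij},\dots,y^r_{ij}$ be successive vertices along the cycle $\lk(a_ib_i)$. For $1\le s\le r$, let $z^{0,s}_{ij}=a_i,\ z^{1,s}_{ij}=b_i,\ z^{2,s}_{ij},\dots,z^{r,s}_{ij}$ be successive vertices along the cycle $\lk(y^{s-1}_{ij}y^s_{ij})$. Repetitions are allowed for now. We call each $y^s$ and each $z^{t,s}$ an \emph{array}.

Color $(\{i<k\},\{j<l\})$ by recording which entries of the arrays at the positions $ij,il,kj,kl$ coincide, and which form triangles. The number of colors depends only on $r$. So we may assume that the color is constant, with indices in $\{1,\dots,m\}$ and $m=\max(6,r+1)$. Then each array is, in each index, either constant or injective. Call it of \emph{row type} if it is injective in $i$ and constant in $j$, and of \emph{column type} in the opposite case.

\emph{Step 2: a propagation rule.} Suppose that arrays $\alpha,\beta,\xi,\eta$ form a tetrahedron at every position, with $\alpha,\beta$ of row type and $\xi$ of column type. We claim that $\eta$ is of column type. By symmetry, the same then holds with rows and columns exchanged.

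A triangle lies in only two tetrahedra, so $\eta$ is injective in $j$. Suppose that it is also injective in $i$. Put $T_{ij}=\{\alpha_i,\xi_j,\eta_{ij}\}$, and let $i<k$ and $j<l$. The vertices $\alpha_i,\alpha_k,\xi_j,\xi_l$ are distinct. If $\eta_{ij}\in T_{kl}$, then $\eta_{11}$ and $\eta_{21}$ equal the same vertex of $T_{33}$, which is impossible. Similarly $\eta_{kl}\notin T_{ij}$. So $T_{ij}$ and $T_{kl}$ are disjoint.

By Lemma \ref{lem:exchange}(i), an edge of one forms a triangle with a vertex of the other, in the same way for all $i<k$ and $j<l$. Reversing both orders if necessary, let the edge belong to $T_{ij}$. Taking $k=l\in\{4,5,6\}$ gives three distinct choices of the vertex. If the edge contains $\alpha_i$, take $i=1$ and $j=1,2,3$. We find $K_{3,3}$ in $\lk\alpha_1$. If the edge is $\xi_j\eta_{ij}$, take $j=1$ and $i=1,2,3$. We find $K_{3,3}$ in $\lk\xi_1$. Both contradict planarity, and the claim follows.

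\emph{Step 3: the join.} By Step 2 and induction, all $y^s$ are of column type, and then all $z^{t,s}$ are of row type. The cycle $\lk(a_ib_i)$ contains all $x_j$, and the cycle $\lk(y_j^{s-1}y_j^s)$ contains all $a_i$. These cycles have length at least $m>r$, so the walks in Step 1 are paths.

We show by induction on $t$ that $z^{t,s}=z^t$ is independent of $s$. This holds for $t=0,1$. Suppose that it holds for $t-1$ and $t$, and let $1\le s<r$. In $\lk z^t_1$, each of $y^s_1,y^s_2,y^s_3$ is adjacent to $z_1^{t-1}$, $z_1^{t+1,s}$ and $z_1^{t+1,s+1}$. The last two differ from the first, so by planarity they are equal. Thus $K$ contains the join of the paths $z^0_1\dots z^r_1$ and $y^0_1\dots y^r_1$.
\end{proof}

\begin{theorem}\label{thm:three}
There is $N_0$ such that every concave $3$-manifold with at least $N_0$ vertices is axial.
\end{theorem}

\begin{proof}
Let $B$ be the vertex set of a maximal family of disjoint triangles. It meets every triangle, and $b=|B|\le3M$ by Lemma \ref{lem:ramsey}. Let $\Gamma$ be the graph induced on the other vertices. The link of each edge of $\Gamma$ lies in $B$. So every $\Gamma$-neighbor of $v$ completes to a tetrahedron some triangle made of $v$ and two vertices of $B$. Hence the degrees in $\Gamma$ are at most $b^2$.

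Call a vertex of $\Gamma$ \emph{exceptional} if it lies in a tetrahedron with three vertices of $B$. There are at most $b^3$ of these. Any other vertex $v$ of $\Gamma$ lies in a triangle with two vertices of $B$, and the two tetrahedra on this triangle give two $\Gamma$-neighbors of $v$.

Let $K$ have many vertices. Then $\Gamma$ has many edges and bounded degrees, so any two of its edges are both separated from some third edge. By Lemma \ref{lem:twoedges}, all edges of $\Gamma$ have the same link $Z$. A triangle made of $v$ and an edge of $Z$ lies in only two tetrahedra, so the degrees in $\Gamma$ are at most $2$. If a component $\Gamma_0$ is a cycle, then $K=\Gamma_0*Z$ and $\Gamma_0=\Gamma$. Otherwise every component is a path with exceptional ends, and there are at most $b^3$ components. In both cases $\Gamma$ contains a path $P=p_0\dots p_4$, and $P*Z\subset K$.

The link of $p_1$ is the suspension of $Z$ with apexes $p_0,p_2$. Lemma \ref{lem:square}, with $v=p_1$ and $f=p_3p_4$, shows that $Z$ has three vertices. Now apply Lemma \ref{lem:path}.
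\end{proof}

\subsection{Higher-Dimensional Manifolds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Theorem \ref{thm:axial}. For the second, assume $N_0\ge10$ and put $C=N_0+3$. By Lemma \ref{lem:axial}, in an axial $3$-manifold with $N'$ vertices the edges of the axis have degree at least $N'-3$, and all other edges have degree at most $4$.

Let $K$ be rigid, with more than $Cn^2$ vertices, and fix a facet $A$. By Lemma \ref{lem:exchange}(ii), the vertices outside $A$ are covered by the links of the $\binom n2$ subsets $G\subset A$ with $|G|=n-2$. One of these links has more than $C$ vertices. Removing a vertex from this $G$ gives a three-dimensional link with more than $C$ vertices, where $\lk\emptyset=K$. It is axial by Lemma \ref{lem:link} and Theorem \ref{thm:three}. Hence $K$ has a hinge $H$ of degree at least $N_0$.

For distinct $a,b\in H$, the $3$-manifold $\lk(H\setminus\{a,b\})$ contains $\lk H$, so it is axial as well. Its edge $ab$ has degree greater than $4$, so its axis is $\{a,b,c_{ab}\}$ for some $c_{ab}\notin H$. Let $f$ be an edge of $\lk H$ that avoids $c_{ab}$. Then the cell adjacent to $H\cup f$ opposite to $a$ has the new vertex $c_{ab}$, and so does the one opposite to $b$.

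For $a,b,b'\in H$, some edge $f$ avoids both $c_{ab}$ and $c_{ab'}$, so $c_{ab}=c_{ab'}$. Thus all $c_{ab}$ equal one vertex $c$. Take a path $P$ with five vertices in $\lk H$ that avoids $c$. Then $P*\partial(H\cup\{c\})\subset K$, and $K$ is axial by Lemma \ref{lem:path}.
\end{proof}

\section{Numerical Example}
\label{sec:example}

This section uses only Lemma \ref{lem:derivative}, and all values are exact. Take the boundary of the $4$-dimensional cross-polytope, with antipodal vertices $x_i,y_i$ for $1\le i\le4$. Subdivide the tetrahedra $x_1x_2x_3x_4$ and $y_1y_2y_3y_4$ by new vertices $x_0$ and $y_0$. This gives a $3$-sphere with $10$ vertices and $22$ tetrahedra. The following two rows of squared edge lengths have the same Laplace matrix.

\begin{center}
\begin{tabular}{c|ccccc}
edge & $x_ix_j$ & $y_iy_j$ & $x_iy_j$ & $x_0x_i$ & $y_0y_i$\\
variable & $s$ & $t$ & $c$ & $a$ & $b$\\\hline
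$u$ & 192 & 96 & 96 & 388 & 113\\
$u'$ & 96 & 192 & 96 & 113 & 388
\end{tabular}
\end{center}

Sixteen tetrahedra are regular triangular pyramids, and six have perpendicular opposite edges of lengths $\sqrt s$ and $\sqrt t$. Therefore
\[
12V=4s\sqrt{3a-s}+4t\sqrt{3b-t}+4s\sqrt{3c-s}+4t\sqrt{3c-t}+6\sqrt{st(4c-s-t)} .
\]
All radicands are positive for both rows, so both are metrics. Permuting the indices $1,\dots,4$ shows that the weights are constant on each of the five classes of edges. So they are determined by the five partial derivatives of $V$. At $u/96=(2,1,1,\frac{97}{24},\frac{113}{96})$ we find
\[
12(V_s,V_t,V_c,V_a,V_b)=\Big(\tfrac{119\sqrt2}{18},\ \tfrac{119\sqrt2}{18},\ 12+15\sqrt2,\ \tfrac{8\sqrt2}3,\ \tfrac{8\sqrt2}3\Big).
\]
The weights are invariant under the exchange of $x$ and $y$, which takes $u$ to $u'$. Hence $L(u)=L(u')$.

There is also a third metric with this Laplace matrix, which is not related to $u$ by a symmetry of the triangulation. Put $\rho=9/(4\sqrt2)$, $s=t=\mu c$ with $0<\mu<2$, and $a=b=(s+\rho^2s^2)/3$. Then $V_a$ and $V_b$ have the values above. So does $V_c$, if we define $c$ by
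\[
12\sqrt c\,\mu\big((3-\mu)^{-1/2}+(4-2\mu)^{-1/2}\big)=12+15\sqrt2 .
\]
The remaining derivative
\[
12V_s=12V_t=4\rho\mu c-\frac2\rho+\sqrt c\,\Big(\frac{6(2-\mu)}{\sqrt{3-\mu}}+\frac{3(4-3\mu)}{\sqrt{4-2\mu}}\Big)
\]
tends to $+\infty$ as $\mu\to0$, and has a negative limit as $\mu\to2$. So it equals $119\sqrt2/18$ for some $\mu$. Multiplying this metric by $96$ gives the third metric.

\section{Future Work}
\label{sec:future}

The constant $C$ comes from Ramsey's theorem, and we have not estimated it. Some threshold is necessary, since the boundary of the cross-polytope has $2n+2$ vertices and is rigid but not axial. It remains to list the finitely many rigid non-axial triangulations in each dimension, to decide whether they are all spheres, and to decide whether $Cn^2$ can be replaced by a linear bound. We have not treated the Laplace matrix normalized by vertex masses, nor the circumcentric dual Laplacian, which differs from $L$ when $n\ge3$.

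\end{document}
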